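\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{The method of moments on Wiener chaos,\\ and limit theorems for $p$-domain functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polynomial of degree three or more in Gaussian variables is in general not determined by its moments. For this reason, the method of moments has not been available for non-central limit theorems beyond the second Wiener chaos. We show how to remove this obstruction.

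Firstly, we prove that a cubic polynomial in infinitely many Gaussian variables is determined by its moments among all Gaussian polynomials. Hence, in any finite sum of chaoses, convergence of moments to those of a cubic target implies convergence in law. We also prove that expectations of bounded continuous functions can be uniformly approximated by linear combinations of moments if and only if the degree is at most three.

Secondly, in any degree $q$, we show that adjoining $q-1$ quadratic variations gives a vector that is determined by its moments among all probability laws. Consequently, convergence of Feynman diagrams implies convergence in law.

As an application, we identify exactly which information on the marginals of a separable Gaussian field determines the limits of its $p$-domain Hermite functionals, without any sign, decay or spectral assumption.
\end{abstract}

\section{Introduction}

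Let $B=(B_x)_{x\in\R^d}$ be a measurable, centered, stationary Gaussian field with unit variance and continuous covariance function $C$. For a compact set $W\subset\R^d$ and the Hermite polynomial $H_q$, $q\ge2$, put
\begin{equation}\label{Y}
Y(C,W):=\int_W H_q(B_x)\,dx,\qquad \widetilde Y(C,W):=\frac{Y(C,W)}{\sqrt{\var Y(C,W)}} .
\end{equation}
The variance is always assumed to be positive. These variables are the building blocks of all additive functionals $\int_W\varphi(B_x)dx$.

Leonenko, Maini, Nourdin and Pistolato \cite{LMNP24} studied the \textbf{$p$-domain} case $W=t_1D_1\times\dots\times t_pD_p$ with a separable covariance $C=C_1\otimes\dots\otimes C_p$. They asked how the limit can be read from the marginals $(C_i,t_iD_i)$, and their answer has two parts of very different natures. The Gaussian part rests on the Fourth Moment Theorem \cite{NP05} and requires no model for the covariance. The non-Gaussian part follows Dobrushin and Major \cite{DM79}: the limit is known in advance, and one proves convergence of spectral kernels. This requires regular variation of every $C_i$ and of its spectral density.

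The asymmetry comes from the moment problem. For $q=2$, limit laws have exponential tails and can be identified by their cumulants. This was done by Taqqu \cite{Taq75}, and again in \cite{LMNP26} for non-separable covariances. As pointed out in \cite[Section 1.2]{LMNP26}, the argument stops at $q=3$. Indeed, the cube of a standard Gaussian variable $N$ is not determined by its moments \cite{Berg}, and this is typical in higher chaoses \cite{Slud}. The moment criteria for non-central convergence that we know of, such as \cite{NP09,NPo12,APP15}, all have targets with exponential tails.

This paper provides a method of moments beyond the second chaos. Let $X$ be an isonormal Gaussian process over a real, separable, infinite-dimensional Hilbert space $\cH$. We denote by $\cP_q$ the space of \textbf{Wiener polynomials} of degree at most $q$, that is, of the variables
\begin{equation}\label{F}
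F=\sum_{k=0}^q I_k(f_k),\qquad f_k\in\cH^{\odot k},
\end{equation}
where $I_k$ is the $k$th multiple Wiener--It\^o integral.

\subsection{Degree at most three}

Many laws share the moments of $N^3$. Our first result says that none of the others comes from a Wiener polynomial.

\begin{theorem}\label{thm:cubic}
Let $q\ge1$, $(F_n)\subset\cP_q$ and $F\in\cP_3$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\E[F_n^m]\to\E[F^m]$ for every integer $m\ge1$;
\item[(b)] $F_n\to F$ in distribution.
\end{enumerate}
In particular, two Wiener polynomials with the same moments have the same law as soon as one of them has degree at most three. Moreover, every sequence in $\cP_3$ whose moments converge has a limit in distribution, which depends only on the limiting moments.
\end{theorem}

The statement extends to random vectors by the Cram\'er--Wold device. It covers the targets $H_3(N)$ and $N^3$, as well as all Hermite and $p$-domain Hermite variables of order three.

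The proof gives a stronger statement, a Weierstrass theorem in the weak sense, for which three is the exact threshold. Let $\cL_q$ be the weak closure of the set of laws of the variables $F\in\cP_q$ with $\E[F^2]\le1$. A \textbf{mixture} of $\cL_q$ is a law $\int_{\cL_q}\mu\,M(d\mu)$, where $M$ is a Borel probability measure on $\cL_q$.

\begin{theorem}\label{thm:threshold}
For $q\ge1$, the following are equivalent:
\begin{enumerate}
\item[(a)] $q\le3$;
\item[(b)] for every bounded continuous $g:\R\to\R$ and every $\eps>0$, there is a polynomial $P$ such that
\[
|\E[g(F)]-\E[P(F)]|\le\eps\qquad\text{for all }F\in\cP_q\text{ with }\E[F^2]\le1;
\]
\item[(c)] two mixtures of $\cL_q$ with the same moments are equal.
\end{enumerate}
\end{theorem}

The positive part rests on a dimension-free estimate: characteristic functions of cubic polynomials extend to uniformly bounded holomorphic functions on a fixed half-strip (Proposition \ref{prop:strip}). Recovering a function from a divergent expansion by rotating a contour goes back to Watson's theorem \cite{Hardy}; see \cite{CGM} for the cubic oscillator. However, rotating $n$ Gaussian variables costs a factor exponential in $n$. We avoid this by decomposing Gaussian space into the rays normal to a suitable ellipsoid, and rotating only the parameter of each ray.

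\begin{remark}
We do not know whether two individual Wiener polynomials of degree $q\ge4$ can have the same moments and different laws. Theorem \ref{thm:threshold} shows that this cannot be excluded by any argument that also applies to mixtures.
\end{remark}

\subsection{Arbitrary degree}

In higher degree we enlarge the family of moments. Write $X=X_1$, where $(X_t)_{t\in[0,1]}$ is a cylindrical Brownian motion on $\cH$ with filtration $(\mathcal F_t)$. For $F\in\cP_q$, with $D$ the Malliavin derivative, set
\begin{equation}\label{V}
M^k_t:=\E[D^kF\mid\mathcal F_t],\qquad V_k:=\int_0^1\|M_t^k\|^2\,dt,\qquad
\mathbf V(F):=(V_{q-1},\dots,V_1,F).
\end{equation}

A \textbf{diagram} is a finite multigraph $\Gamma$ without loops. If its degrees are at most $q$, its \textbf{value} $\tau_\Gamma(F)$ is obtained by placing $f_k$ at every vertex of degree $k$ and contracting along all the edges. Each moment of $F$ is a linear combination of such values.

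\begin{theorem}\label{thm:diagram}
Let $q\ge1$.
\begin{enumerate}
\item[(i)] For $F\in\cP_q$, the law of $\mathbf V(F)$ is determined by its moments among all probability measures on $\R^q$. The same is true of every limit in distribution of $\mathbf V(F_n)$, where $(F_n)\subset\cP_q$ is bounded in $L^2$.
\item[(ii)] Let $(F_n)\subset\cP_q$, and assume that $\tau_\Gamma(F_n)$ converges for every connected diagram $\Gamma$ with degrees at most $q$. Then $F_n$ converges in distribution, and the limit law depends only on the numbers $\lim_n\tau_\Gamma(F_n)$. If $\lim_n\var F_n>0$, the convergence holds in total variation.
\end{enumerate}
\end{theorem}

No candidate for the limit is needed in (ii). When the target is a polynomial in finitely many Gaussian variables, finitely many diagrams suffice (Proposition \ref{prop:finite}). Theorem \ref{thm:cubic} does not follow from Theorem \ref{thm:diagram}, because the moments do not determine the diagram values (Example \ref{ex:same}).

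Proving determinacy one coordinate at a time is a classical idea in the multidimensional moment problem \cite{Nuss,PS}. The new point is that every Wiener polynomial is a coordinate of a vector to which this idea applies. In combinatorics, diagram values are known as partition functions of edge-colouring models, and a limit theory for them is developed in \cite{RS}.

\subsection{Application to $p$-domain functionals}

For a $q$-regular diagram $\Gamma$ with vertices $1,\dots,m$, define
\[
c_\Gamma(C,W):=\Big(\int_{W^2}C(x-y)^q\,dx\,dy\Big)^{-m/2}\int_{W^m}\ \prod_{\{u,v\}\text{ edge of }\Gamma}C(x_u-x_v)\,dx_1\cdots dx_m .
\]
We say that $(C,D)$ has the \textbf{profile} $c=(c_\Gamma)$ if $c_\Gamma(C,tD)\to c_\Gamma$ as $t\to\infty$, for every connected $q$-regular $\Gamma$. Profiles are multiplied coordinatewise.

\begin{theorem}\label{thm:pdom}
Fix $q\ge2$, and let $\widetilde Y$ be given by \eqref{Y}.
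\begin{enumerate}
\item[(i)] If $c_\Gamma(C_n,W_n)-c_\Gamma(C'_n,W'_n)\to0$ for every connected $q$-regular $\Gamma$, then
\[
d_{TV}\big(\widetilde Y(C_n,W_n),\widetilde Y(C'_n,W'_n)\big)\to0 .
\]
For $q\le3$, it is enough that the differences of the cumulants of the two variables tend to $0$.
\item[(ii)] If each $(C_i,D_i)$ has a profile $c^{(i)}$, then $\widetilde Y(C_1\otimes\dots\otimes C_p,\,t_1D_1\times\dots\times t_pD_p)$ converges in total variation as $t_1,\dots,t_p\to\infty$, at arbitrary rates. The limit law depends only on the product $c^{(1)}\cdots c^{(p)}$.
\item[(iii)] The pair $(C_1,D_1)$ has a profile if and only if $\widetilde Y(C_1\otimes C_2,\,tD_1\times D_2)$ converges in distribution as $t\to\infty$ for every pair $(C_2,D_2)$.
\end{enumerate}
\end{theorem}

Thus the profile is exactly the information that a marginal must provide. Part (i) extends to every $q$ the asymptotic separability principle proved for $q=2$ in \cite[Section 1.2]{LMNP26}.

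\begin{remark}\label{rem:phi}
Let $\varphi=\sum_{k\ge q}a_kH_k$ be square integrable, with $a_q>0$ to fix the sign. Whenever the $q$th chaos carries asymptotically all the variance of $\int_W\varphi(B_x)dx$, this functional, once normalized, has the same limits in distribution as $\widetilde Y$. Sufficient conditions are given in \cite[Section 3.3]{LMNP24}.
\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:prel} collects the known results that we use. Theorems \ref{thm:cubic} and \ref{thm:threshold} are proved in Section \ref{sec:cubic}, and Theorems \ref{thm:diagram} and \ref{thm:pdom} in Section \ref{sec:beyond}. Section \ref{sec:ex} contains examples.

\section{Preliminaries}\label{sec:prel}

\subsection{Wiener polynomials}
We refer to \cite{Janson,NP12} for background. We use the following four facts.
\begin{itemize}
\item[(F1)] (Hypercontractivity.) If $F\in\cP_q$ and $m\ge2$, then $\|F\|_m\le(m-1)^{q/2}\|F\|_2$. By Minkowski's inequality, this extends to Hilbert-valued polynomials. By the Paley--Zygmund inequality, a tight sequence in $\cP_q$ is therefore bounded in every $L^m$.
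\item[(F2)] (\cite[Theorem 6.12]{Janson}.) If $F\in\cP_k\setminus\cP_{k-1}$ with $k\ge1$, there is $a>0$ such that $\PP(|F|>u)\ge\exp(-au^{2/k})$ for large $u$. Hence $\|F\|_m\ge e^{-a}m^{k/2}$ for large $m$.
\item[(F3)] (\cite{HMP}.) Every limit in distribution of elements of $\cP_q$ has the law of an element of $\cP_q$.
\item[(F4)] (\cite[Theorem 3.1]{NPo13}.) If a sequence in $\cP_q$ converges in distribution to a non-constant variable, then it converges in total variation.
\end{itemize}
Fact (F3) is needed only for Theorem \ref{thm:cubic} with $q\ge4$. By (F1), the set $\cL_q$ is compact and metrizable, and each moment is a continuous function on it.

\subsection{Diagrams}
Fix an orthonormal basis $(\mathsf e_i)_{i\ge1}$ of $\cH$. For $F$ as in \eqref{F},
\[
\tau_\Gamma(F)=\sum_{i:\{\text{edges}\}\to\mathbb N}\ \prod_{v}\Big\langle f_{\deg v},\bigotimes_{e\ni v}\mathsf e_{i(e)}\Big\rangle ,
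\]
where an isolated vertex contributes $f_0$. This value is multiplicative over connected components.

Contracting two tensors along all their common edges creates no loop, and yields a tensor whose norm is at most the product of the two norms. By induction, the sum converges absolutely and
\begin{equation}\label{CS}
|\tau_\Gamma(F)|\le\prod_v\|f_{\deg v}\| .
\end{equation}
The same bound holds if different tensors are placed at vertices of the same degree.

Let $I^t_k$ denote the multiple integral with respect to $X_t$, so that $I_k^t(f)=\E[I_k(f)\mid\mathcal F_t]$. Wick's formula expresses $\E\prod_jI_{k_j}^{t_j}(g_j)$ as a sum over the perfect matchings of the arguments of the $g_j$ having no pair inside a single $g_j$. Each term is the corresponding contraction, multiplied by $\min(t_j,t_l)$ for every pair joining $g_j$ to $g_l$.

Finally, write $B_x=X(e_x)$ with $\langle e_x,e_y\rangle=C(x-y)$. Then $Y(C,W)=I_q(\int_We_x^{\otimes q}dx)$. For a $q$-regular diagram with $m$ vertices this gives
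\begin{equation}\label{tauc}
\tau_\Gamma\big(\widetilde Y(C,W)\big)=(q!)^{-m/2}c_\Gamma(C,W),\qquad |c_\Gamma(C,W)|\le1 .
\end{equation}
All other diagrams have value $0$.

\section{Proof of Theorems \ref{thm:cubic} and \ref{thm:threshold}}\label{sec:cubic}

\subsection{Analytic continuation in degree three}

Put $r_0=1/200$ and $U=\{\theta\in\C:\ \Re\theta>0,\ |\Im\theta|<r_0\}$.

\begin{proposition}\label{prop:strip}
There is an absolute constant $K_0$ with the following property. For every $\mu\in\cL_3$, the function $\hat\mu(\theta)=\int e^{i\theta y}\mu(dy)$, $\theta>0$, extends to a holomorphic function on $U$ bounded by $K_0$. For each $\theta\in U$, the map $\mu\mapsto\hat\mu(\theta)$ is continuous on $\cL_3$.
\end{proposition}

\begin{proof}
Laws of polynomials in finitely many variables are dense in $\cL_3$. By Vitali's theorem, it suffices to construct the bounded extension for these laws; the continuity in $\mu$ follows from the same theorem. So let $Z$ be a standard Gaussian vector in $\R^n$, and let $F$ be a real polynomial of degree at most three with $\E[F(Z)^2]\le1$. Tensors carry the Hilbert--Schmidt norm.

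\medskip
\textit{Step 1: an ellipsoid on which $F$ has exponential moments.}
The tensor $T=\nabla^3F$ is constant, and $\nabla^2F(x)=\nabla^2F(0)+T[x]$. The chaos expansion of $F(Z)$ gives
\[
\E|\nabla F(Z)|^2\le3,\qquad \|\nabla^2F(0)\|^2\le2,\qquad \|T\|^2\le6 .
\]
Define a symmetric matrix $A\ge0$ by
\[
Q(x):=\langle x,Ax\rangle=\tfrac16\|T[x]\|^2 .
\]
Then $\E[Q(Z)]=\tr A\le1$. On the convex set $K=\{Q\le3\}$ we have $\|\nabla^2F\|\le\sqrt2+\sqrt{18}\le6$.

Consider the closed set $G=K\cap\{|F|\le4\}\cap\{|\nabla F|\le6\}$. By Markov's inequality,
\[
\PP(Z\notin G)\le\tfrac13+\tfrac1{16}+\tfrac1{12}<\tfrac12 .
\]
Let $\delta(x)$ be the distance from $x$ to $G$. The Gaussian isoperimetric inequality gives $\PP(\delta(Z)>u)\le e^{-u^2/2}$.

If $x\in K$, the segment from $x$ to a nearest point of $G$ lies in $K$. Therefore $|\nabla F(x)|\le6+6\delta(x)$ and $|F(x)|\le4+6\delta(x)+3\delta(x)^2$. It follows that $|F|+|\nabla F|^2\le79+78\delta^2$ on $K$. Since $78r_0<1/2$,
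\begin{equation}\label{expK}
\E\Big[\mathbf 1_K(Z)\exp\big(r_0(|F(Z)|+|\nabla F(Z)|^2)\big)\Big]\le K_1
\end{equation}
for an absolute constant $K_1$.

\medskip
\textit{Step 2: decomposition along rays.}
Fix a smooth non-increasing function $\chi$, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$, with $|\chi'|\le2$. For $t\ge0$ put $x_t=(I+tA)^{-1}x$. Diagonalizing $A$, we see that $Q(x_t)\to0$ as $t\to\infty$, and that
\[
\frac{d}{dt}Q(x_t)=-2\langle Ax_t,(I+tA)^{-1}Ax_t\rangle .
\]
Hence, for every $x$,
\[
1=\chi(Q(x))+\int_0^\infty-2\chi'(Q(x_t))\,\langle Ax_t,(I+tA)^{-1}Ax_t\rangle\,dt ,
\]
and the integrand is non-negative. Multiply by $e^{i\theta F(x)}$, integrate against the Gaussian measure, and take $x_t$ as the new variable for each fixed $t$. For real $\theta$ we obtain
\begin{equation}\label{rays}
\E[e^{i\theta F(Z)}]=\E\big[e^{i\theta F(Z)}\chi(Q(Z))\big]+\int_0^\infty\E\big[e^{i\theta F(Z+tAZ)}\,w(t,Z)\big]\,dt,
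\end{equation}
where
\[
w(t,x)=-2\chi'(Q(x))\,\langle Ax,(I+tA)^{-1}Ax\rangle\,\det(I+tA)\,e^{-tQ(x)-t^2|Ax|^2/2}.
\]

The function $w(\cdot,x)$ is holomorphic for $\Re t>0$, and vanishes unless $2\le Q(x)\le3$. Suppose that $|\arg t|\le\pi/6$. Then
\[
\|(I+tA)^{-1}\|_{\rm op}\le1,\qquad |\det(I+tA)|\le e^{|t|},\qquad \Re t\ge\tfrac{\sqrt3}2|t|,\qquad \Re(t^2)\ge\tfrac12|t|^2 .
\]
Since $|Ax|^2\le Q(x)$, we get
\begin{equation}\label{wbound}
|w(t,x)|\le12\,\mathbf 1_K(x)\exp\Big(-(\sqrt3-1)|t|-\tfrac14|t|^2|Ax|^2\Big).
\end{equation}

\medskip
\textit{Step 3: rotation.}
For $\theta>0$, substitute $t=\theta^{-1/3}s$ in \eqref{rays}. The last term becomes
\begin{equation}\label{rot}
\theta^{-1/3}\int_0^\infty\E\Big[e^{i\theta F(Z+\theta^{-1/3}sAZ)}\,w(\theta^{-1/3}s,Z)\Big]\,ds .
\end{equation}
Now let $\theta\in U$ and $s>0$, and use the principal branch, so that $t=\theta^{-1/3}s$ satisfies $|\arg t|<\pi/6$. With $h=Ax$,
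\[
F(x+th)=F(x)+t\langle\nabla F(x),h\rangle+\tfrac{t^2}2\nabla^2F(x)[h,h]+\tfrac{t^3}6T[h,h,h].
\]
The number $\theta t^3=s^3$ is real. For $k=0,1,2$ we have
\[
|\Im(\theta t^k)|=|\theta||t|^k\,\big|\sin\big((1-\tfrac k3)\arg\theta\big)\big|\le|\Im\theta|\,|t|^k\le r_0|t|^k .
\]
Consequently, for $x\in K$,
\[
|e^{i\theta F(x+th)}|\le e^{r_0(|F(x)|+|t||h||\nabla F(x)|+3|t|^2|h|^2)}\le e^{r_0(|F(x)|+|\nabla F(x)|^2)+|t|^2|h|^2/4}.
\]
By \eqref{wbound}, the quantity inside the expectation in \eqref{rot} is at most
\[
12\,e^{-(\sqrt3-1)|\theta|^{-1/3}s}\ \mathbf 1_K(Z)\,e^{r_0(|F(Z)|+|\nabla F(Z)|^2)} .
\]
By \eqref{expK}, this gives an integrable majorant, locally uniformly in $\theta\in U$. So \eqref{rot} is holomorphic on $U$, and bounded by $12K_1/(\sqrt3-1)$. Again by \eqref{expK}, the first term on the right of \eqref{rays} is holomorphic on $U$ and bounded by $K_1$.
\end{proof}

\subsection{Uniqueness and proof of Theorem \ref{thm:cubic}}

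\begin{proposition}\label{prop:unique}
Let $M$ be a finite signed Borel measure on $\cL_3$, and let $\sigma=\int\mu\,M(d\mu)$. If $\int y^m\sigma(dy)=0$ for all $m\ge0$, then $\sigma=0$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:strip}, the function $\hat\sigma=\int\hat\mu\,M(d\mu)$ is holomorphic on $U$ and bounded by $K_0\|M\|$. For $\theta>0$ and $m\ge2$, Taylor's formula and (F1) give
\[
|\hat\sigma(\theta)|\le\|M\|\,\frac{\theta^mm^{3m/2}}{m!}\le\|M\|\,(e\theta\sqrt m)^m .
\]
Taking $m=\lfloor e^{-4}\theta^{-2}\rfloor$, we find that $\hat\sigma(\theta)=O(\exp(-e^{-4}\theta^{-2}))$ as $\theta\downarrow0$.

Put $x_0=2/r_0$ and $\Phi(z)=\hat\sigma(1/z)$. This function is holomorphic and bounded on $\{\Re z\ge x_0\}$, and decays faster than every exponential along the real axis.

For $\lambda>0$, the function $\Phi(z)e^{\lambda(z-x_0)}$ is of exponential type. It is bounded on $[x_0,\infty)$ and on the line $\Re z=x_0$. By the Phragm\'en--Lindel\"of principle in each of the two quadrants, it is bounded on the half-plane. It is then bounded by its supremum on the boundary line, which is at most $K_0\|M\|$. Letting $\lambda\to\infty$ gives $\Phi=0$.

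Since $U$ is connected, $\hat\sigma$ vanishes on $(0,\infty)$. As $\sigma$ is real, $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
The implication (b)$\Rightarrow$(a) follows from (F1).

Assume (a). The sequence is tight, and by (F1) every subsequential limit has the moments of $F$. By (F3), such a limit is the law of some $G\in\cP_q$. For even $m$ we have $\|G\|_m=\|F\|_m=O(m^{3/2})$, so $G\in\cP_3$ by (F2). After multiplication by a common constant, the laws of $F$ and $G$ belong to $\cL_3$. They are equal by Proposition \ref{prop:unique}, applied to a difference of two Dirac masses. This proves (b). The second assertion is the case of a constant sequence.

For the last assertion we may assume that $\E[F_n^2]\le1$. All subsequential limits then lie in $\cL_3$ and have the limiting moments, so they coincide by Proposition \ref{prop:unique}.
\end{proof}

\subsection{Degree four and proof of Theorem \ref{thm:threshold}}

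For a continuous function $\psi$ of polynomial growth, set
\[
\|\psi\|_*:=\sup\{|\E[\psi(F)]|:\ F\in\cP_4,\ \|F\|_2\le9\}.
\]
For smooth $\zeta$, write $|\zeta|_k=\max_{j\le k}\|\zeta^{(j)}\|_\infty$. We fix a smooth function $\kappa$ supported in $[-1,1]$ such that
\[
\sum_{l\in\mathbb Z}\kappa(\cdot-l)=1,\qquad \|\kappa^{(j)}\|_\infty\le a^{j+1}(j!)^2\quad(j\ge0).
\]
Such a function is obtained by convolving $\mathbf 1_{[-1/2,1/2]}$ with a standard bump function. In this subsection, $a$ denotes an absolute constant that may change from line to line.

The next lemma says that polynomials of degree four can detect $\psi$ at distance $k^{3/2}$, at a cost of only $e^{ak\log k}$.

\begin{lemma}\label{lem:far}
Let $k\ge2$ be an integer, and let $\omega\in C_c^\infty(\R)$ vanish on $[k^{3/2}/4,\infty)$. Then
\[
\Big|\int_0^\infty\psi(z)\omega(z)\,dz\Big|\le e^{ak\log k}\,|\omega|_{k+1}\,\|\psi\|_* .
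\]
\end{lemma}

\begin{proof}
Let $\xi_0,\dots,\xi_k$ be independent standard exponential variables. Each can be realized in $\cP_2$, as half the sum of the squares of two independent standard Gaussian variables. Put
\[
\eta=k^{-1/2},\qquad S=\xi_1+\dots+\xi_k,\qquad u(y)=\E[\psi(y\xi_0-\eta\xi_0^2)] .
\]

\medskip
\textit{Step 1: for smooth $\zeta$ supported in $[-\sqrt k,\sqrt k]$, we have}
\begin{equation}\label{step1}
\Big|\int u(y)\zeta(y)\,dy\Big|\le e^{ak\log k}\,|\zeta|_k\,\|\psi\|_* .
\end{equation}
Using the partition of unity $\kappa$, we may assume instead that $\zeta$ is supported in $[l-1,l+1]$, with $|l|\le2\sqrt k$. This costs a factor $e^{ak\log k}$.

Put $b=-l/k$ and $\zeta_0=\zeta(l+\cdot)$. Integration by parts gives $\E[(\zeta_0+b\zeta_0')(y-b\xi_1)]=\zeta_0(y)$. Iterating $k$ times,
\[
\int u(y)\zeta(y)\,dy=\int_{-1}^1\E[u(l+bS+y)]\,\big[(1+b\partial)^k\zeta_0\big](y)\,dy .
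\]
The variable $l+bS$ is centered, with variance $l^2/k\le4$. So for $|y|\le1$, the variable
\[
F=(l+bS+y)\xi_0-\eta\xi_0^2
\]
belongs to $\cP_4$ and satisfies $\|F\|_2\le\sqrt{10}+\sqrt{24}\le9$. Thus $|\E[u(l+bS+y)]|=|\E[\psi(F)]|\le\|\psi\|_*$. Since $|b|\le2$, this proves \eqref{step1}.

\medskip
\textit{Step 2: recovering $\psi$ from $u$.}
Completing the square, with $z=y^2/(4\eta)$,
\[
e^{y/(2\eta)}u(y)=\int_{-y/(2\eta)}^\infty\psi(z-\eta r^2)e^{-r}\,dr .
\]
The tails of these integrals for $y$ and $-y$ cancel exactly. For $y>0$ this leaves
\begin{equation}\label{abel}
e^{y/(2\eta)}u(y)-e^{-y/(2\eta)}u(-y)=\int_0^z\psi(z-v)\frac{\cosh\sqrt{v/\eta}}{\sqrt{\eta v}}\,dv=:J(z).
\end{equation}

Let $L(v)=\frac1\pi\sqrt{\eta/v}\,\cos\sqrt{v/\eta}$. The Laplace transforms of $L$ and of the kernel in \eqref{abel} are $\sqrt{\eta/(\pi s)}\,e^{-1/(4\eta s)}$ and $\sqrt{\pi/(\eta s)}\,e^{1/(4\eta s)}$. Their product is $1/s$, so $(L*J)(z)=\int_0^z\psi$. Integrating by parts,
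\[
\int_0^\infty\psi(z)\omega(z)\,dz=\int_0^\infty J(z)\Omega(z)\,dz,\qquad\Omega(z):=-\int_0^\infty L(v)\,\omega'(z+v)\,dv .
\]
By \eqref{abel}, the right-hand side equals $\int_\R u\zeta$, where
\[
\zeta(y)=\frac y{2\eta}\,e^{y/(2\eta)}\,\Omega\Big(\frac{y^2}{4\eta}\Big).
\]

Since $\Omega$ vanishes on $[k^{3/2}/4,\infty)$, the smooth function $\zeta$ is supported in $[-\sqrt k,\sqrt k]$. For $z\ge0$ and $j\le k$ we have $|\Omega^{(j)}(z)|\le\sqrt k\,|\omega|_{k+1}$.

For $j\le k$, the derivative $\zeta^{(j)}$ is a sum of at most $3^j$ terms of the form $y^{m}e^{y/(2\eta)}\Omega^{(i)}(y^2/(4\eta))$. Here $m\le j+1$, $i\le j$, and the coefficients are at most $(k+1)^{j+1}$. As $e^{y/(2\eta)}\le e^{k/2}$ on the support, we get $|\zeta|_k\le e^{ak\log k}|\omega|_{k+1}$. We conclude by \eqref{step1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
The implication (a)$\Rightarrow$(c) follows from Proposition \ref{prop:unique}.

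Suppose that (b) fails for some $g$. Then $\mu\mapsto\int g\,d\mu$ lies outside the closed span of the moments in the space of continuous functions on $\cL_q$. By the Hahn--Banach and Riesz theorems, some finite signed measure $M$ on $\cL_q$ annihilates all moments, including the one of order zero, but not this function. The positive and negative parts of $M$ have the same mass. Once normalized, they give two different mixtures with the same moments. Thus (c)$\Rightarrow$(b).

It remains to show that (b) fails for $q=4$, and hence for all $q\ge4$. We use a function of the kind introduced by Stieltjes:
\[
g(y)=\Re\,\exp\big(-(1-iy)^{3/4}\big),\qquad y\in\R .
\]
The function $\exp(-(1-iz)^{3/4})$ is holomorphic on $\{\Im z>-1\}$. Its modulus there is at most $\exp(-\cos(3\pi/8)|1-iz|^{3/4})$. Closing the contour in the upper half-plane shows that $\int Pg=0$ for every polynomial $P$. Cauchy's estimates give $|g^{(j)}(y)|\le a\,2^jj!\,e^{-|y|^{3/4}/a}$.

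For each integer $l\ge0$, apply Lemma \ref{lem:far} with $\omega=g\,\kappa(\cdot-l)$ and $k=\lceil(4l+4)^{2/3}\rceil$. Treat the negative half-line in the same way, using the invariance of $\|\cdot\|_*$ under reflection. Summing over $l$,
\[
\Big|\int_\R\psi g\Big|\le a\sum_{l\ge0}\exp\Big(a(l+1)^{2/3}\log(l+2)-l^{3/4}/a\Big)\,\|\psi\|_* ,
\]
and the series converges. Taking $\psi=g-P$, we get $0<\int g^2\le a\|g-P\|_*$ for every polynomial $P$. So (b) fails for the function $y\mapsto g(9y)$.
\end{proof}

\section{Going beyond degree three}\label{sec:beyond}

\subsection{Proof of Theorem \ref{thm:diagram}}

We begin with a determinacy criterion in the spirit of \cite{Nuss,PS}.

\begin{lemma}\label{lem:tri}
Let $\nu$ be a probability measure on $\R^q$ with all moments finite. Assume that for each $k\le q$ and each $a>0$ there is $\eps>0$ such that
\[
\int e^{\eps|z_k|}\,\mathbf 1_{\{|z_1|<a,\dots,|z_{k-1}|<a\}}\,\nu(dz)<\infty .
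\]
Then $\nu$ is determined by its moments.
\end{lemma}

\begin{proof}
Let $\nu'$ have the same moments. We show by induction on $k$ that
\begin{equation}\label{ind}
\int g_1(z_1)\cdots g_k(z_k)P(z)\,\nu(dz)=\int g_1(z_1)\cdots g_k(z_k)P(z)\,\nu'(dz)
\end{equation}
for all polynomials $P$ and all non-negative $g_i\in C_c(\R)$. The case $k=0$ is the hypothesis, and the case $k=q$ gives $\nu=\nu'$.

Assume \eqref{ind} for $k-1$, and put $g=g_1(z_1)\cdots g_{k-1}(z_{k-1})$. The images of $gP^2\nu$ and $gP^2\nu'$ under $z\mapsto z_k$ are positive measures on $\R$ with the same moments. By the Cauchy--Schwarz inequality, the first has a finite exponential moment. So they are equal, which gives \eqref{ind} with $P^2$ in place of $P$. Every polynomial is a difference of two squares, so \eqref{ind} holds for $k$.
\end{proof}

The variables $V_k$ have heavy tails, but each has an exponential moment on the event that the next one is bounded. We extend \eqref{V} by $V_0:=F^2$, and note that $V_q=q!^2\|f_q\|^2$ is deterministic.

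\begin{lemma}\label{lem:exp}
Let $F\in\cP_q$ with $\E[F^2]\le b$. For $0\le k\le q-1$ and $a>0$,
\[
\E\Big[\exp\Big(\frac{V_k}{4(a+q!\,b)}\Big)\mathbf 1_{\{V_{k+1}<a\}}\Big]\le\sqrt2 .
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{Mk}
M_t^k=\sum_{j=k}^q\frac{j!}{(j-k)!}\,I^t_{j-k}(f_j),\qquad dM^k_t=M^{k+1}_t\,dX_t,\qquad\|M_0^k\|^2\le q!\,b .
\end{equation}
On a Hilbert space, the Hessian of $x\mapsto\cosh(\lambda\|x\|)$ has operator norm at most $\lambda^2\cosh(\lambda\|x\|)$; this device is taken from \cite{Pinelis}. By It\^o's formula,
\[
\cosh(\lambda\|M_t^k\|)\exp\Big(-\frac{\lambda^2}2\int_0^t\|M_s^{k+1}\|^2ds\Big)
\]
is a non-negative supermartingale. Put $a'=a+q!\,b$. Using $\cosh x\le e^{x^2/2}$, we get
\[
\E\big[\cosh(\lambda\|M_t^k\|)\,\mathbf 1_{\{V_{k+1}<a\}}\big]\le e^{\lambda^2a'/2},\qquad\lambda\in\R .
\]
Integrating in $\lambda$ against the centered Gaussian law of variance $1/(2a')$ yields
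\[
\E\big[\exp\big(\|M_t^k\|^2/(4a')\big)\mathbf 1_{\{V_{k+1}<a\}}\big]\le\sqrt2 .
\]
For $k=0$, take $t=1$. For $k\ge1$, integrate over $t\in[0,1]$ and use Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagram}]
(i) Let $\sup_n\E[F_n^2]\le b$, and let $\nu$ be a limit in distribution of $\mathbf V(F_n)$. By (F1), all moments of $\mathbf V(F_n)$ are bounded, so they converge to those of $\nu$.

The integrands in Lemma \ref{lem:exp} are non-negative, lower semicontinuous functions of $\mathbf V(F_n)$. For $k=q-1$ we take $a>q!\,b$, so that the indicator equals $1$. The bounds of that lemma therefore hold for $\nu$, and Lemma \ref{lem:tri} applies.

(ii) Consider a joint moment of $\mathbf V(F)$. Insert \eqref{Mk}, apply Wick's formula, and integrate over the time variables. A factor $\|M_t^k\|^2$ produces two vertices joined by $k$ edges. Wick's formula matches the remaining arguments, never two from the same vertex. Hence the joint moment is a finite linear combination of diagram values $\tau_\Gamma(F)$, with coefficients that do not depend on $F$. It is thus a universal polynomial in the values of connected diagrams.

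Under the hypothesis, all joint moments of $\mathbf V(F_n)$ converge, and in particular $(F_n)$ is bounded in $L^2$. The vectors $\mathbf V(F_n)$ are tight. By (i), they have a single limit law, determined by the limiting moments. The last assertion is (F4).
\end{proof}

\subsection{Proof of Theorem \ref{thm:pdom}}

\textit{Part (i).} There are countably many diagrams, and $|c_\Gamma|\le1$. So every subsequence has a further subsequence along which all $c_\Gamma(C_n,W_n)$ converge. Along it, by \eqref{tauc} and Theorem \ref{thm:diagram}, both variables converge in total variation to the same law. For $q\le3$, extract instead a subsequence along which all moments converge, and use Theorem \ref{thm:cubic} and (F4).

\medskip
\textit{Part (ii).} By Fubini's theorem,
\begin{equation}\label{mult}
c_\Gamma(C_1\otimes\dots\otimes C_p,\,W_1\times\dots\times W_p)=\prod_{i=1}^pc_\Gamma(C_i,W_i),
\end{equation}
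and Theorem \ref{thm:diagram} applies.

\medskip
\textit{Part (iii).} If $(C_1,D_1)$ has a profile, the convergence follows from \eqref{mult} in the same way.

Conversely, assume convergence in distribution for every $(C_2,D_2)$. Fix $m\ge2$, and let $\mathcal G_m$ be the finite set of isomorphism classes of $q$-regular diagrams with $m$ vertices. By (F1), the $m$th moment converges as $t\to\infty$. By Wick's formula and \eqref{mult}, this moment equals
\[
\sum_{\Gamma\in\mathcal G_m}n_\Gamma\,c_\Gamma(C_1,tD_1)\,c_\Gamma(C_2,D_2),
\]
with universal constants $n_\Gamma>0$. It is therefore enough to show that the vectors $(c_\Gamma(C_2,D_2))_{\Gamma\in\mathcal G_m}$ span $\R^{\mathcal G_m}$. We use the classical linear independence argument for homomorphism numbers, see \cite{Lovasz}.

Suppose that $\sum_\Gamma b_\Gamma c_\Gamma(C_2,D_2)=0$ for all $(C_2,D_2)$. Let $(\rho_{ij})$ be a symmetric $m\times m$ matrix with unit diagonal and $\sum_{i\ne j}|\rho_{ij}|<1$. With $\Lambda(x)=(1-|x|)_+$ and $w_1,\dots,w_m>0$, define on $\R$
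\[
C_2(x)=\Lambda(x)+\sum_{i\ne j}\rho_{ij}\,\Lambda(x-2^i+2^j),\qquad D_2=\bigcup_{i=1}^m[2^i,2^i+\eps w_i].
\]
The Fourier transform of $C_2$ is non-negative, so $C_2$ is a covariance function. The differences $2^i-2^j$, $i\neq j$, are distinct non-zero integers, so $C_2(2^i-2^j)=\rho_{ij}$ for all $i,j$. By diagonal dominance, $\int_{D_2^2}C_2^q>0$ for small $\eps$.

Removing the common normalization, dividing by $\eps^m$ and letting $\eps\to0$, we obtain
\[
\sum_\Gamma b_\Gamma\sum_{\sigma:\{1,\dots,m\}\to\{1,\dots,m\}}\ \prod_vw_{\sigma(v)}\prod_{\{u,v\}\text{ edge of }\Gamma}\rho_{\sigma(u)\sigma(v)}=0 .
\]
This is a polynomial identity in $w$ and $(\rho_{ij})_{i<j}$. The coefficient of $w_1\cdots w_m$ retains only the bijections $\sigma$. In that coefficient, non-isomorphic diagrams produce different monomials in $\rho$. Hence every $b_\Gamma$ vanishes. \qed

\subsection{Targets of finite rank}

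The Fourth Moment Theorem involves only finitely many diagrams. The same is true for all the following targets.

\begin{proposition}\label{prop:finite}
Let $F\in\cP_q$ be a polynomial in finitely many Gaussian variables. There is a finite set $\mathcal G$ of connected diagrams such that, for every $(F_n)\subset\cP_q$, the convergence $\tau_\Gamma(F_n)\to\tau_\Gamma(F)$ for all $\Gamma\in\mathcal G$ implies $F_n\to F$ in distribution.
\end{proposition}

\begin{proof}
Consider the non-negative trace class operator $A(F)=\sum_{k=1}^qf_k\otimes_{k-1}f_k$ on $\cH$. For each $j\ge1$, $\tr A(F)^j$ is a finite sum of diagram values. Let $m$ be the rank of $A(F)$. Let $P$ be a real polynomial with $P(0)=1$ that vanishes at the non-zero eigenvalues of $A(F)$.

Write $A_n=A(F_n)$. By putting finitely many diagrams in $\mathcal G$, we can ensure that $(F_n)$ is bounded in $L^2$ and that
\[
\tr\big(A_nP(A_n)^2\big)\to0,\qquad\tr\big(I-P(A_n)^2\big)\to m .
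\]
Choose $\delta>0$ with $P^2\ge1/2$ on $[0,\delta]$. In terms of the eigenvalues $\lambda$ of $A_n$, the first limit gives
\[
\sum_{\lambda\le\delta}\lambda\to0\qquad\text{and}\qquad\sum_{\lambda>\delta}P(\lambda)^2\to0 .
\]
The second limit then shows that exactly $m$ eigenvalues exceed $\delta$ for large $n$. Let $\Pi_n$ be the corresponding spectral projection. The kernels of $F_n$ satisfy
\[
\|f_{n,k}-\Pi_n^{\otimes k}f_{n,k}\|^2\le k\,\tr\big((I-\Pi_n)A_n\big)\to0 .
\]
Diagram values and laws are invariant under orthogonal transformations. So, by \eqref{CS}, we may replace $(F_n)$ by a bounded sequence in the finite-dimensional space $\mathcal E$ of polynomials of degree at most $q$ in $m$ fixed Gaussian variables.

On $\mathcal E$, the functions $\tau_\Gamma(\cdot)-\tau_\Gamma(F)$, with $\Gamma$ connected, are polynomials. By Hilbert's basis theorem, the ideal they generate is generated by finitely many of them. Add the corresponding diagrams to $\mathcal G$. Then $\tau_\Gamma(F_n)\to\tau_\Gamma(F)$ for every connected $\Gamma$, and Theorem \ref{thm:diagram} applies.
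\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[Same law, different diagrams]\label{ex:same}
With independent standard Gaussian variables, consider the two elements of the third chaos
\[
F=\sum_{j,k=1}^2x_jy_kz_{jk},\qquad G=\Re\big[(x_1+ix_2)(y_1+iy_2)(z_1+iz_2)\big].
\]
Given $x$ and $y$, both are centered Gaussian with variance $|x|^2|y|^2$, so they have the same law. However, the operators $A(F)$ and $A(G)$ from the previous proof have ranks $8$ and $6$. The diagram values of $F$ and $G$ therefore differ.
\end{example}

\begin{example}[The Gaussian profile]
Suppose that one marginal $\widetilde Y(C_i,t_iD_i)$ is asymptotically Gaussian. By the Fourth Moment Theorem, the contractions of orders $1,\dots,q-1$ of its kernel tend to $0$.

A connected $q$-regular diagram with at least three vertices has two vertices joined by $r$ edges, with $1\le r\le q-1$. Contracting this pair first and applying \eqref{CS}, we get $c_\Gamma(C_i,t_iD_i)\to0$. By \eqref{tauc} and \eqref{mult}, the same holds for the $p$-domain functional, whatever the other marginals are. This recovers the Hermite case of the implication (a)$\Rightarrow$(b) in \cite[Theorem 1]{LMNP24}: the Gaussian profile is absorbing for the product.
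\end{example}

\begin{example}[Regular variation, without spectral assumptions]
Let $C_i(z)=L_i(|z|)|z|^{-\beta_i}$ on $\R^{d_i}\setminus\{0\}$, with $L_i$ slowly varying and $0<\beta_i<d_i/q$. By Potter's bounds and $|C_i|\le1$,
\[
\frac{C_i(t(x-y))}{L_i(t)\,t^{-\beta_i}}\longrightarrow|x-y|^{-\beta_i}\qquad\text{in }L^q(D_i^2).
\]
In a $q$-regular diagram each variable occurs in exactly $q$ factors. The generalized H\"older inequality \cite{Finner} then gives
\[
\Big|\int_{D_i^m}\prod_{e=\{u,v\}}K_e(x_u,x_v)\,dx\Big|\le\prod_e\|K_e\|_{L^q(D_i^2)}
\]
for arbitrary kernels $K_e$. So $(C_i,D_i)$ has a profile, which depends only on $\beta_i$ and $D_i$.

By Theorem \ref{thm:pdom}, the $p$-domain functional converges in total variation, with the same limit as for the covariances $(1+|z|^2)^{-\beta_i/2}$. By \cite[Theorem 2]{LMNP24}, that limit is the $p$-domain Hermite variable. In view of Remark \ref{rem:phi}, the spectral hypothesis of that theorem can be dropped for every Hermite rank. This was known for $p=1$ in the discrete setting \cite{DM79}, and for $q=2$ \cite{LMNP26}.
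\end{example}

\end{document}
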